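# Wavefront Dislocation of Waves on Finite Background with Arbitrarily Many Sidebands

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Soliton on Finite Background (SFB) of the focusing nonlinear Schrödinger (NLS) equation has wavefront dislocations precisely when its normalized modulation frequency is at most $\sqrt{3/2}$. We extend this criterion to SFB$_n$, which has $n$ pairs of initial sidebands and $2n$ shift parameters. For rationally independent frequencies, dislocations occur for every choice of the parameters if and only if the lowest frequency is at most $\sqrt{3/2}$. If $m$ frequencies lie below this value, each produces a row of dislocations near its own position, and every sufficiently long time interval contains a strip of net topological charge $m$. The number $m$ is optimal, and the statement on the charge only requires the absence of finitely many resonances. We also obtain the sharp lower bound for the amplitude amplification factor. For commensurate frequencies, including equally spaced ones, a separate argument shows that dislocations cannot be avoided when the modulation is long.

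## 1 Introduction

The instability of a uniform wave train to sideband perturbations goes back to Benjamin and Feir (1967). Its nonlinear stage is described by the SFB, or Akhmediev breather (Akhmediev and Korneev, 1986). Solutions with several pairs of sidebands were constructed by Akhmediev, Korneev and Mitskevich (1988) and by Its, Rybin and Sall' (1988).

Where the envelope vanishes, its phase is undefined and wave crests can merge or split. Nye and Berry (1974) called this a wavefront dislocation. Karjanto and van Groesen (2007, 2009) showed that the envelope of SFB$_1$ vanishes somewhere exactly when $\tilde\nu\le\sqrt{3/2}$. The second work also describes the dislocations of SFB$_2$, with frequency ratio $1:2$, for three choices of its parameters. It points out that the sidebands may also be placed at unequal distances. Zhao et al. (2021) relate phase jumps of rogue waves to the complex zeros of the envelope.

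For the amplitude, Chin et al. (2016) proved that the peak heights add linearly when all shifts vanish. Bertola and Tovbis (2017) found the maximum amplitude of finite-gap solutions over all initial phases, and the minimum when one spectral band dominates. These results describe what some choice of parameters achieves. Here we ask what every choice must produce. The difficulty is that the positions of the constituents of SFB$_n$ are not periodic variables, so one solution does not explore them.

The main tool is a sign-definite formula for $|A|^2-1$ on lines of symmetry, derived in Section 3. The results are Theorems 1–5 and the Corollary in Section 4.

## 2 Nonlinear Dispersive Wave Equation

### 2.1 The Nonlinear Schrödinger Equation

We consider $\partial_\xi A+i\beta\partial_\tau^2A+i\gamma|A|^2A=0$ with $\beta\gamma>0$, where $\xi$ is position and $\tau$ is time. After rescaling, $\beta=1/2$, $\gamma=1$ and the background amplitude is $1$. Writing $A=e^{-i\xi}\bar w$ gives

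$$
iw_\xi+\tfrac12w_{\tau\tau}+(|w|^2-1)w=0. \tag{1}
$$

By a *dislocation* we mean a zero of $w$. Its *charge* is the winding number of $w$ around it.

Fix normalized frequencies $0<\tilde\nu_1<\dots<\tilde\nu_n<\sqrt2$, and define $\alpha_j\in(0,\pi/2)$ and the associated constants by

$$
\kappa_j=\sin\alpha_j=\tilde\nu_j/\sqrt2,\qquad b_j=\cos\alpha_j,\qquad \sigma_j=2\kappa_jb_j .
$$

Sideband $j$ has frequency $2\kappa_j$ and growth rate $\sigma_j$, and $b_1>\dots>b_n$. Throughout,

$$
m=\#\{j:\tilde\nu_j<\sqrt{3/2}\}=\#\{j:b_j>1/2\}.
$$

### 2.2 Darboux Transformation

Let $Z=\operatorname{diag}(1,-1)$. Equation (1) is the compatibility condition of $\chi_\tau=U\chi$, $\chi_\xi=V\chi$, where

$$
U=\mu Z+\begin{pmatrix}0&w\\-\bar w&0\end{pmatrix},\qquad
V=i\mu U+\frac i2\begin{pmatrix}|w|^2-1&w_\tau\\ \bar w_\tau&1-|w|^2\end{pmatrix}.
$$

We use the following standard result (Matveev and Salle, 1991). Let $\chi\ne0$ solve this system for a solution $w'$ of (1), at $\mu=b>0$, and put $S=2\chi\chi^\dagger/|\chi|^2-I$. Then

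$$
w=w'+2bS_{12} \tag{2}
$$

solves (1), and $\mu-bS$ maps solutions of the linear system for $w'$ to solutions of that for $w$. A prime will always denote the quantity before such a step.

The matrix $S$ is Hermitian and traceless, with $S_{11}^2+|S_{12}|^2=1$. The $\tau$-equation gives $\partial_\tau S_{11}=2b|S_{12}|^2+2\operatorname{Re}(\bar w'S_{12})$, so

$$
|w|^2-|w'|^2=2b\,\partial_\tau S_{11}. \tag{3}
$$

## 3 Higher Order Waves on Finite Background

### 3.1 An Explicit Expression for SFB$_n$

Let $U_0$ denote $U$ for $w=1$. At $\mu=b_j$ it has eigenvalues $\pm i\kappa_j$, with eigenvectors

$$
e_j^\pm=(e^{\pm i\alpha_j/2},-e^{\mp i\alpha_j/2})^T,\qquad \det(e_j^-,e_j^+)=2i\kappa_j .
$$

Up to a scalar factor, the linear system is solved by

$$
\varphi_j=e_j^--c_je_j^+,\qquad c_j=e^{-\sigma_j(\xi-\xi_j)+i\theta_j},\qquad \theta_j=2\kappa_j(\tau-\tau_j).
$$

The real numbers $\xi_j,\tau_j$ are the *shift parameters*. Applying the Darboux transformation successively with $\varphi_1,\dots,\varphi_n$ gives

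$$
D(\mu)=(\mu-b_nS_n)\cdots(\mu-b_1S_1),\qquad w=W=1+2\sum_{j=1}^n b_j(S_j)_{12}. \tag{4}
$$

This solution is SFB$_n$. Since the $b_j$ are distinct, $W$ is a real-analytic function of $(c_1,\dots,c_n)\in(\mathbb C\cup\{\infty\})^n$. For fixed $\xi_1,\dots,\xi_n$ we also write $W(\theta,\xi)$, with $\theta\in\mathbb T^n$ and $\xi\in[-\infty,\infty]$.

For $n=1$ and $c=e^{-T+i\theta}$, formula (4) gives the familiar expression

$$
W_1(c)=\frac{2\kappa^2\cosh T+i\sigma\sinh T}{\cosh T-b\cos\theta}-1. \tag{5}
$$

Put $y^\perp=(-\bar y_2,\bar y_1)^T$. Each factor of $D$ satisfies $(\mu-bS)y^\perp=-[(-\bar\mu-bS)y]^\perp$. Hence $D$ annihilates $\varphi_j$ at $\mu=b_j$ and $\varphi_j^\perp$ at $\mu=-b_j$. These conditions determine $D$, since the quotient of two such monic matrix polynomials is entire and tends to $I$.

The order of the steps is therefore irrelevant, and **any step $j$ may be taken last**. Then (2) holds with $b=b_j$ and $\chi=\chi^{(j)}=D'(b_j)\varphi_j$, where $w'$ and $D'$ do not depend on $c_j$. Define

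$$
\Delta_j=\det D'(b_j)=\prod_{k\ne j}(b_j^2-b_k^2),\qquad
\Lambda_j=\cot\frac{\alpha_j}2\prod_{k\ne j}\frac{b_j+b_k}{|b_j-b_k|}.
$$

The sign of $\Delta_j$ is $(-1)^{j-1}$. The factor $b_j-b_kS$ has singular values $|b_j\pm b_k|$, and $|\varphi_j|^2\ge2(1-b_j)(1+|c_j|^2)$. It follows that

$$
\frac{4\kappa_j|\Delta_j||c_j|}{|\chi^{(j)}|^2}\le\frac{\Lambda_j}{\cosh\log|c_j|}. \tag{6}
$$

We also have $|\partial_{\theta_j}S_{12}|\le2|\det(\chi,\partial_{\theta_j}\chi)|/|\chi|^2$, and the right side equals the left side of (6). Consequently,

$$
|\partial_{\theta_j}W|\le2b_j\Lambda_j. \tag{7}
$$

### 3.2 Asymptotic Behaviour

Consider $N(\mu)=DU_0D^{-1}$, the usual generating function of squared eigenfunctions in finite-gap theory (Belokolos et al., 1994). It is traceless, satisfies $N^2=(\mu^2-1)I$, and has at most simple poles at $\pm b_j$. At infinity,

$$
N=\mu Z+\begin{pmatrix}0&W\\-\overline W&0\end{pmatrix}+\frac{N_1}{\mu}+\cdots,\qquad 2(N_1)_{11}=|W|^2-1 .
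$$

The last relation is the constant term of $N_{11}^2+N_{12}N_{21}=\mu^2-1$.

Take step $j$ last and put $P=\chi\chi^\dagger/|\chi|^2$. The residue of $N$ at $b_j$ is $R_j=2b_j(I-P)N'(b_j)P$. Since

$$
\det(\chi,N'(b_j)\chi)=\Delta_j\det(\varphi_j,U_0\varphi_j)=4\kappa_j^2\Delta_jc_j,
$$

we obtain $R_j=8b_j\kappa_j^2\Delta_jc_j\,\chi^\perp\chi^\dagger/|\chi|^4$. The residue at $-b_j$ is determined by the symmetry $N(-\bar\mu)y^\perp=(N(\mu)y)^\perp$, and its $(1,1)$ entry is $\overline{(R_j)_{11}}$. Summing the residues gives

$$
|W|^2-1=4\sum_{j=1}^n\operatorname{Re}(R_j)_{11}. \tag{8}
$$

By (6), $R_j$ vanishes when $c_j\in\{0,\infty\}$. Suppose that this holds for all indices except $j$. Then $|w'|=1$ and $N'$ has no poles, so $N'=GU_0G^{-1}$ with $G=\operatorname{diag}(w',1)$. Thus $D'(b_j)$ maps $e_j^\pm$ to nonzero multiples of $Ge_j^\pm$, and

$$
W=w'\,W_1(d\,c_j) \tag{9}
$$

for a constant $d\ne0$, where $W_1$ has the frequency of sideband $j$. Induction using (5) and (9) shows that, uniformly in $\tau$,

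$$
w\to(-1)^ne^{\mp2i(\alpha_1+\dots+\alpha_n)},\qquad \operatorname{Im}(\bar w'w)\to\pm\sigma_j\qquad(\xi\to\pm\infty). \tag{10}
$$

### 3.3 Amplitude and Phase on Lines of Symmetry

Call a vector $y$ *balanced* if $y_2=-\bar y_1$. If $\chi$ is balanced, then $S_{11}=0$, $S_{12}=-\chi_1/\bar\chi_1$, and $S$ preserves balanced vectors. When all $c_k$ are real, the $\varphi_k$ are balanced, and hence so are all the $\chi^{(j)}$. Then $(\chi^\perp\chi^\dagger)_{11}=|\chi|^2/2$, and (8) becomes

$$
|W|^2-1=16\sum_{j=1}^n\frac{b_j\kappa_j^2\Delta_jc_j}{|\chi^{(j)}|^2}. \tag{11}
$$

The sign of each term is independent of the moduli $|c_k|$. This gives the first lemma.

**Lemma 1.** *For all $\xi_1,\dots,\xi_n$ and all finite $\xi$, we have $|W|<1$ if every $c_k$ is real with sign $(-1)^k$, and $|W|>1$ if every $c_k$ is real with sign $(-1)^{k-1}$.*

We call these the *trough pattern* and the *crest pattern*. For $0\le j\le n$, let $\theta^{(j)}\in\{0,\pi\}^n$ be the phase vector for which

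$$
\operatorname{sign}c_k=(-1)^k\quad(k\le j),\qquad \operatorname{sign}c_k=(-1)^{k-1}\quad(k>j).
$$

The vectors $\theta^{(j-1)}$ and $\theta^{(j)}$ differ only in entry $j$. If we delete that entry and renumber, the remaining sidebands are in the trough pattern. So, with step $j$ last, $|w'|\le1$ for all $\xi$.

For these remaining phases, write $D'(b_j)e_j^\pm=(f_\pm,-\bar f_\pm)^T$. Taking the determinant gives $\operatorname{Im}(\bar f_-f_+)=\kappa_j\Delta_j$. For arbitrary complex $c_j$ it follows that

$$
\chi_1=f_--c_jf_+,\qquad S_{11}=\frac{4\kappa_j\Delta_j\operatorname{Im}c_j}{|\chi|^2}. \tag{12}
$$

Whenever $W(\theta,\cdot)$ has no zero, let $\Phi(\theta)$ be the total increase of its argument from $\xi=-\infty$ to $\xi=\infty$.

Suppose that $b_j>1/2$ and $c_j$ is real. Then $|S_{12}|=1$, and in

$$
W=2b_jS_{12}\Big(1+\frac{w'}{2b_jS_{12}}\Big)
$$

the bracket stays in the right half-plane. Its values at $\xi=\pm\infty$ do not depend on the sign of $c_j$. The value of $\Phi$ for $c_j>0$ minus its value for $c_j<0$ is therefore twice the increase of the argument of

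$$
\frac{1-z}{1+z},\qquad z=e^{-\sigma_j(\xi-\xi_j)}\frac{f_+}{f_-}.
$$

This quotient runs from $-1$ to $1$, and its imaginary part has the sign of $-\Delta_j$. Its argument thus increases by $\pi\operatorname{sign}\Delta_j$. At $\theta^{(j-1)}$ the sign of $c_j$ is that of $\Delta_j$, and we arrive at the second lemma.

**Lemma 2.** *For $1\le j\le m$ and all $\xi_1,\dots,\xi_n$, we have $|W|\ge2b_j-1$ at $\theta^{(j-1)}$ and at $\theta^{(j)}$, and*

$$
\Phi(\theta^{(j-1)})-\Phi(\theta^{(j)})=2\pi. \tag{13}
$$

If $b_j=1/2$ and $n\ge2$, then $|w'|<1$ for finite $\xi$, while $|W|=1$ at $\xi=\pm\infty$. The bracket again stays in the right half-plane. Both lines are then free of zeros and (13) still holds.

### 3.4 Isolation of the Dislocations

Conservation of mass provides a function $M(\xi,\tau)$ with $M_\tau=|w|^2$ and $M_\xi=-\operatorname{Im}(\bar ww_\tau)$. By (3), $M(\xi,\tau)-M(\xi,0)-\tau$ is bounded. Since $w$ is analytic, $M$ is strictly increasing in $\tau$.

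A proper real-analytic subset of the plane is, near each of its points, either that point alone or a union of an even number of half-branches issuing from it (Sullivan, 1971). Let $C$ be a connected component of the zero set of $w$. The gradient of $M$ vanishes on $C$, so $M$ is constant there. Hence $C$ meets each line $\xi=\text{const}$ at most once. It is bounded in $\xi$ by (10), and therefore also bounded in $\tau$.

If $C$ were not a point, it would be a compact arc, with a single half-branch at each end. This is impossible, which proves the third lemma.

**Lemma 3.** *Every dislocation of SFB$_n$ is an isolated point.*

If $w$ has no zero at the times $\tau'<\tau''$, the strip between them thus contains finitely many dislocations. Their *net charge* is $[\Phi(\theta(\tau'))-\Phi(\theta(\tau''))]/2\pi$.

## 4 Physical Characteristics

### 4.1 Amplitude Amplification Factor

The amplitude amplification factor is $\mathrm{AAF}=\sup|w|$. By (4), it is at most $1+2\sum b_j$. Equality holds when all shifts vanish, because every $\varphi_j$ is proportional to $(1,1)^T$ at the origin. This is the formula of Chin et al. (2016). We now derive the opposite bound.

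Take step $j$ last and fix the other phases. For each $\xi$, the map $c_j\mapsto S$ is a homeomorphism from the Riemann sphere onto the sphere of traceless Hermitian involutions. A continuous target $S^*(\xi)$ therefore determines a continuous $c^*(\xi)$. The function $W$ takes the value $w'+2b_jS^*_{12}$, with $\theta_j=\arg c^*$, wherever

$$
|c^*(\xi)|=e^{-\sigma_j(\xi-\xi_j)}. \tag{14}
$$

If $|w'+2b_jS_{12}^*|\ne1$ at $\xi=\pm\infty$, then $c^*(\pm\infty)\notin\{0,\infty\}$ by (8). In that case (14) has a finite solution, by the intermediate value theorem.

We apply this twice with $j=1$.

- Put the other sidebands in the crest pattern and take $S_{12}^*=w'/|w'|$. This gives a point where $|W|=|w'|+2b_1\ge1+2b_1$.
- Put them in the trough pattern and take $S_{12}^*=-w'/\max(|w'|,2b_1)$ with $S^*_{11}\ge0$. This gives a point where $|W|\le\max(0,1-2b_1)$.

For rationally independent frequencies, the orbit $\theta(\tau)$ is dense in $\mathbb T^n$ by Kronecker's theorem. We conclude the following.

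**Theorem 1.** *If the frequencies are rationally independent, then for every choice of the shift parameters*

$$
\mathrm{AAF}\ge1+\sqrt{4-2\tilde\nu_1^2},\qquad \inf|w|\le\max\Big(0,\,1-\sqrt{4-2\tilde\nu_1^2}\Big).
$$

No arrangement of the other sidebands can suppress the peak of the strongest constituent.

### 4.2 Wavefront Dislocations near $m$ Positions

For $j\le m$, define

$$
h_j=\sqrt{1-\frac1{4b_j^2}},\qquad \ell_j=\frac1{\sigma_j}\log\frac{2\Lambda_j}{h_j}.
$$

Take step $j$ last, with the other phases $\theta'$ in the trough pattern. The target $S_{12}^*=-w'/(2b_j)$ with $S_{11}^*>0$ gives $W=0$, and it satisfies $S_{11}^*\ge h_j$. By (6) and (12), $\cosh\log|c^*|\le\Lambda_j/h_j$, so $\big|\log|c^*|\big|<\sigma_j\ell_j$.

Hence $\log|c^*|+\sigma_j(\xi-\xi_j)$ is negative at $\xi_j-\ell_j$ and positive at $\xi_j+\ell_j$. This persists for nearby $\theta'$. The zero set of $W$ in $\mathbb T^n\times(\xi_j-\ell_j,\xi_j+\ell_j)$ therefore projects onto a neighbourhood of $\theta'$ in $\mathbb T^{n-1}$.

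A real-analytic set is a countable union of analytic submanifolds (Łojasiewicz, 1965). By Sard's theorem, this zero set contains a submanifold $Y$ of dimension $n-1$. On a small piece of $Y$ consider the map

$$
\Pi(\theta,\xi)=(\theta_k-\kappa_k\theta_1/\kappa_1)_{k=2}^n .
$$

Each fibre of $\Pi$ is a piece of the $(\xi,\tau)$-plane of one solution SFB$_n$. If $\Pi|_Y$ had rank below $n-1$ everywhere, the constant rank theorem would give an arc of zeros in a fibre, contrary to Lemma 3. So $\Pi(Y)$ has nonempty interior.

Consequently there is a nonempty open set $O\subset\mathbb T^n$ with the following property. Whenever $\theta(\tau)\in O$, the solution has a zero with $|\xi-\xi_j|<\ell_j$ within a fixed time of $\tau$. A rationally independent linear flow visits $O$ with bounded gaps, and we obtain the next result.

**Theorem 2.** *Let the frequencies be rationally independent. For every choice of the shift parameters and every $j\le m$, the band $|\xi-\xi_j|<\ell_j$ contains infinitely many dislocations, whose times have bounded gaps. The half-width $\ell_j$ depends only on the frequencies.*

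### 4.3 Net Charge of the Dislocations

Assume $m\ge1$ and put

$$
\varepsilon=\frac{2b_m-1}{2\sum_{j=1}^nb_j\Lambda_j}.
$$

Let $\theta^*$ be $\theta^{(0)}$ or $\theta^{(m)}$. By Lemma 2 and (7), $W$ has no zero when $\max_k|\theta_k-\theta_k^*|<\varepsilon$, and $\Phi$ is constant on this box. Summing (13) shows that the two constants differ by $2\pi m$. It remains to show that $\theta(\tau)$ visits both boxes.

Choose an integer $K\ge1$ with $K\varepsilon^2>2n\log(4K)$, and assume that

$$
k_1\tilde\nu_1+\dots+k_n\tilde\nu_n\ne0\quad\text{for all integers with }0<\max_j|k_j|\le K. \tag{15}
$$

The trigonometric polynomial $\prod_k\cos^{2K}\big((\theta_k-\theta_k^*)/2\big)$ has degree $K$ in each variable. Its mean over $\mathbb T^n$ is

$$
\Big[4^{-K}\binom{2K}{K}\Big]^n\ge(4K)^{-n/2}.
$$

Outside the box around $\theta^*$ it is at most $e^{-K\varepsilon^2/4}$, which is smaller. By (15), its average along the orbit over a time interval of length $T$ differs from the mean by $O(1/T)$, uniformly in the initial phases. Every sufficiently long interval therefore contains visits to both boxes, in either order.

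**Theorem 3.** *Let $m\ge1$ and assume (15). There is a $T_0$, depending only on the frequencies, such that for every choice of the shift parameters, every time interval of length $T_0$ contains a strip of net charge $m$ and a strip of net charge $-m$.*

In physical terms, the total phase shift accumulated along the direction of propagation changes by $m$ full cycles within every such interval.

Away from the value $\sqrt{3/2}$, the integer $K$ can be chosen locally constant in the frequencies. Condition (15) then excludes only a locally finite family of hyperplanes. In particular, Theorem 3 also applies to periodic wave signals that have no resonance of order at most $K$.

### 4.4 Widely Separated Constituents

We now show that these results cannot be improved. Assume that no $b_j$ equals $1/2$, and let all distances $|\xi_j-\xi_k|$, $j\ne k$, be at least $L$.

First choose $\rho$ large. Outside the windows $|\xi-\xi_j|\le\rho$, every $c_k$ is close to $0$ or $\infty$. So $W$ is uniformly close to a unimodular constant on each gap between windows.

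Next let $L\to\infty$, keeping the order of the $\xi_k$ fixed. On window $j$, the function $W$ and its $\xi$-derivative converge, uniformly in $\theta$, to those of (9). Since $1-2b_j\le|W_1|\le1+2b_j$, the bounds of Theorem 1 are attained in the limit.

By (5), $\operatorname{Im}W_1$ vanishes only at $T=0$, and with nonzero derivative. For large $L$, the curve $W/w'$ therefore crosses the real axis exactly once in the window, where $w'$ is the constant in (9). The contribution of the window to $\Phi$ is determined by the side of the origin on which it crosses. The two possibilities differ by $2\pi$.

If $b_j<1/2$, the crossing is always on the positive side, because at $T=0$

$$
W_1=\frac{1-2b_j^2+b_j\cos\theta}{1-b_j\cos\theta}\ge\frac{(1-2b_j)(1+b_j)}{1-b_j\cos\theta}>0 .
$$

Only $m$ windows can thus affect $\Phi$, each by at most $2\pi$.

**Theorem 4.** *Suppose that no frequency equals $\sqrt{3/2}$, and let $\delta>0$. If the $\xi_j$ are sufficiently far apart, then $1-2b_1-\delta\le|w|\le1+2b_1+\delta$, and no strip has net charge exceeding $m$ in absolute value.*

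**Corollary.** *For rationally independent frequencies, SFB$_n$ has a dislocation for every choice of its shift parameters if and only if $\tilde\nu_1\le\sqrt{3/2}$.*

Indeed, Theorem 2 covers $\tilde\nu_1<\sqrt{3/2}$, and Theorem 4 gives solutions without zeros when $\tilde\nu_1>\sqrt{3/2}$. In the case of equality with $n=1$, formula (5) vanishes at $T=0$, $\theta=\pi$. In the case of equality with $n\ge2$, the remark after Lemma 2 shows that $\Phi$ takes different constant values near $\theta^{(0)}$ and $\theta^{(1)}$. The dense orbit visits both neighbourhoods, which forces a zero between the visits.

### 4.5 Commensurate Frequencies

Equally spaced sidebands violate (15) when $n\ge2$, but Lemma 2 can still apply. For SFB$_2$ with $\tilde\nu_2=2\tilde\nu_1$, take $\tau_1=\pi/(4\kappa_1)$ and $\tau_2=0$. Then $\theta_2=2\theta_1+\pi$, and the orbit passes through $\theta^{(0)}$ and $\theta^{(1)}$ alternately. Since $b_1>1/2$, successive half-periods have net charges $1$ and $-1$, for every admissible frequency and all $\xi_1,\xi_2$. Karjanto and van Groesen (2009) illustrate this time shift for one frequency and $\xi_1=\xi_2=0$.

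For arbitrary shifts we use the phase-amplitude form of (1) (Madelung, 1927). Let the frequencies be commensurate, and let $\langle\cdot\rangle$ denote the average over one period in $\tau$. By (3), $\langle|w|^2\rangle=1$. Conservation of energy, evaluated as $\xi\to-\infty$, gives

$$
E(\xi):=\langle(|w|^2-1)^2\rangle=\langle|w_\tau|^2\rangle .
$$

For a Darboux step with parameter $b_j$, equation (1) yields

$$
\partial_\xi\langle\operatorname{Im}(\bar w'w)\rangle=\big\langle(|w|^2-|w'|^2)\operatorname{Re}(\bar w'w)\big\rangle=\tfrac12(E-E').
$$

The second equality uses $\operatorname{Re}(\bar w'w)=\frac12(|w|^2+|w'|^2)-2b_j^2(1-S_{11}^2)$. By (3), the last term contributes a total $\tau$-derivative. Integrating with (10) and summing over the steps, we find

$$
\int_{-\infty}^{\infty}E\,d\xi=4\sum_{j=1}^n\sigma_j. \tag{16}
$$

Suppose now that $w$ has no zero. Then $w=|w|e^{i\vartheta}$ with $\vartheta$ smooth. By (10), $\vartheta$ is periodic in $\tau$, and its total increase $\Phi$ is independent of $\tau$ and satisfies $\Phi\equiv-4\sum\alpha_j\pmod{2\pi}$. Conservation of mass and (1) give

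$$
\partial_\xi\langle|w|^2\vartheta\rangle=\langle\operatorname{Im}(\bar ww_\xi)\rangle+\langle|w|^2\vartheta_\tau^2\rangle=\tfrac12E+\langle|w|^2\vartheta_\tau^2\rangle .
$$

The last average lies between $0$ and $E$. Integrating with (16), we obtain

$$
2\sum_j\sigma_j\le\Phi\le6\sum_j\sigma_j.
$$

Finally, $4\alpha+6\sin2\alpha\le16\sin\alpha$ on $[0,\pi/2]$. Both sides vanish at $0$, and their difference has derivative $8(3\cos\alpha+1)(\cos\alpha-1)\le0$. This proves the last result.

**Theorem 5.** *Let the frequencies be commensurate. If the interval*

$$
\Big[\sum_j(4\alpha_j+2\sigma_j),\ \sum_j(4\alpha_j+6\sigma_j)\Big]
$$

*contains no multiple of $2\pi$, then SFB$_n$ has a dislocation in every period, for every choice of the shift parameters. This is the case whenever $\sum_j\tilde\nu_j<\pi\sqrt2/8$. For equally spaced sidebands $\tilde\nu_j=j\tilde\nu$, it suffices that $\tilde\nu<\pi\sqrt2/\big(4n(n+1)\big)$.*

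## 5 Conclusion

The frequency $\sqrt{3/2}$, known as the dislocation threshold of SFB$_1$, governs waves on finite background with any number of rationally independent sidebands. Each sideband below it produces dislocations near its own position, however strongly it interacts with the others. The net charge that must occur equals the number of such sidebands. The smallest possible amplification is that of the strongest constituent alone. All these statements hold for arbitrary shifts, and widely separated constituents show that the threshold, the charge and the amplitude bounds are sharp.

For frequencies with low-order resonances, we have proved the existence of dislocations for all shifts only under the condition of Theorem 5, and for SFB$_2$ at all frequencies only with the time shift of Section 4.5. Whether every equally spaced SFB$_n$ with $n\ge2$ has a dislocation is not settled here.
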